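# Dilaton (super)gravity from non-Abelian T-duality at finite coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-Abelian T-duals of the Principal Chiral Models on SL(2,ℝ) and OSp(1|2) are known to reduce to JT (super)gravity when their coupling λ is sent to zero. We remove this limit. At every λ, the dual string is classically equivalent to JT (super)gravity coupled to a Born–Infeld scalar, accompanied by a Goldstino in the supersymmetric case. The derivation extends to any amount of supersymmetry. For the Green–Schwarz string on super-AdS₂ it gives pure JT supergravity at any tension. We then obtain non-linear potentials. The duals of the models on SL(N,ℝ) give rise to dilaton gravity with every polynomial potential, and the dual of the model on OSp(1|4) to dilaton supergravity with every quadratic prepotential. We also show that the OSp(1|2) dual background is a doubly warped product of super-AdS₂ and an ordinary half-line, and that its fermionic singularity cannot be removed.

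## 1 Introduction

Non-Abelian T-duality (NATD) [1] replaces the coordinates along a group of isometries with Lagrange multipliers. Applied to the Principal Chiral Model (PCM) on SL(2,ℝ), it turns AdS₃ into AdS₂ warped over a half-line [2, 3]. The superspace version, based on OSp(1|2), was constructed in [4].

Bielli, Penati and Ramirez [5] located a super-AdS₂ (sAdS₂) factor in the OSp(1|2) dual. They also showed that both dual actions become Jackiw–Teitelboim (JT) (super)gravity [6] when the PCM coupling λ tends to zero. Among the questions they left open are the following two. Does the dual action describe a Poisson sigma model, or some dilaton gravity, at finite λ? Can higher-dimensional sigma models produce non-linear dilaton potentials? Here we answer both.

For the first question, we show that the dual of the AdS₃ string is equivalent, at any λ, to

$$
S=\int d^2\sigma\sqrt{-g}\,\Big[\tfrac12\Phi(R+2)-\lambda\Big(\sqrt{1+(\nabla\varphi)^2}-\varphi\Big)\Big].\tag{1.1}
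$$

There are no corrections of higher order in λ. The result of [5] is the limit in which the scalar φ ceases to backreact. Since φ propagates, the theory at λ ≠ 0 is not a Poisson sigma model. We derive the analogue of (1.1) for OSp(1|2) and for the extended superconformal groups. For the Green–Schwarz string on sAdS₂ there is no matter at all, and λ multiplies the Euler term.

For the second question, we show that the λ → 0 limit of the dual of the PCM on SL(N,ℝ) is a dilaton gravity whose potential is a polynomial of degree N−1. Its coefficients are constants of motion, and every polynomial occurs. The Killing horizons sit at the real eigenvalues of the matrix of dual coordinates. In the same way, OSp(1|4) gives $\mathcal N=1$ dilaton supergravity with a quadratic prepotential.

We also sharpen the geometric result of [5]. There the warp factor and the transverse line depend on the spinorial coordinates, and supersymmetry is said to prevent their separation. An invariant radial coordinate removes this dependence. It also shows that the locus $r^2=4$, regarded in [5] as a coordinate singularity, is a curvature singularity of the supermetric.

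Several ingredients come from earlier work.

- The scalar φ is introduced by a Buscher transformation [7]. On bosonic solutions this is a timelike version of Lee's extension of Calabi's duality between surfaces of constant mean curvature [8].
- Verlinde constructed the sAdS₂ string and noted that it has no local excitations [9]. Its dualisation was set up in [10]. Cavaglià had earlier rewritten pure dilaton gravity as a conformal sigma model [11].
- The matrix slices of section 5 go back to Arnold, Brieskorn and Slodowy [12]. Their bosonic Poisson brackets are known [13], and our scaling argument follows [14]. We use them to identify $\mathfrak{sl}(N)$ BF theory, usually read as a higher-spin theory [15], with ordinary dilaton gravity.

All results are classical. The worldsheet is simply connected, and total derivatives are dropped unless displayed.

Section 2 recalls the dualisation and the gauge formulation of JT (super)gravity. Section 3 treats the OSp(1|2) dual geometry, section 4 the finite coupling and section 5 the non-linear potentials. Section 6 lists what remains open. Two appendices contain the dictionary with [5] and the proof of local supersymmetry.

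## 2 (Super)NATD in first order form

### 2.1 The dual action

Let $\mathfrak g$ be the Lie (super)algebra of G, with a non-degenerate invariant form $\langle\cdot,\cdot\rangle$. Odd generators are multiplied by anticommuting fields, so on fields the form is symmetric and the bracket antisymmetric. For one-forms, $\langle A,B\rangle$ is the symmetric product and $\langle A\wedge B\rangle$ the exterior one. The worldsheet Σ has a Lorentzian metric $h$, with $\star^2=1$ on one-forms and $\alpha\wedge\star\beta=h^{\mu\nu}\alpha_\mu\beta_\nu\,\mathrm{vol}_h$.

Gauging the left isometries of the PCM gives the master action

$$
S_\lambda=\int\langle X,F\rangle-\frac\lambda2\int\langle (A+j)\wedge\star(A+j)\rangle ,\qquad j=d\mathtt g\,\mathtt g^{-1},\quad F=dA+\tfrac12[A,A].\tag{2.1}
$$

It is invariant under $\mathtt g\to k^{-1}\mathtt g$, $X\to k^{-1}Xk$ and $A\to A^k\equiv k^{-1}Ak+k^{-1}dk$. The gauge $\mathtt g=1$ gives the first order dual action

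$$
\tilde S_\lambda=\int\langle X,F\rangle-\frac\lambda2\int\langle A\wedge\star A\rangle ,\tag{2.2}
$$

with field equations

$$
F=0,\qquad DX\equiv dX+[A,X]=\lambda\star A .\tag{2.3}
$$

Wherever $\lambda^2-\mathrm{ad}_X^2$ is invertible, the second equation gives $A=(\lambda^2-\mathrm{ad}_X^2)^{-1}(\lambda\star-\mathrm{ad}_X)\,dX$. Substituting it leaves the dual sigma model, with

$$
ds^2=\Big\langle dX,\frac{\lambda}{\lambda^2-\mathrm{ad}_X^2}dX\Big\rangle,\qquad B=\frac12\Big\langle dX\wedge\frac{\mathrm{ad}_X}{\lambda^2-\mathrm{ad}_X^2}dX\Big\rangle .\tag{2.4}
$$

### 2.2 JT (super)gravity

In sections 3 and 4, $\mathfrak g$ is a one-dimensional superconformal algebra. Its even part is $\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak r$, and its odd part is a sum of $\mathfrak{sl}(2,\mathbb R)$ doublets. Examples are $\mathfrak{sl}(2,\mathbb R)$ itself, $\mathfrak{osp}(\mathcal N|2)$, $\mathfrak{psu}(1,1|2)$ and $D(2,1;\alpha)$. We normalise

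$$
[J,P_\pm]=\pm P_\pm,\qquad [P_+,P_-]=J,\qquad \langle J,J\rangle=\langle P_+,P_-\rangle=1 .\tag{2.5}
$$

The eigenspaces $\mathfrak g_s$ of $\mathrm{ad}_J$ have $s=0,\pm\frac12,\pm1$, and $\mathfrak g_s$ pairs only with $\mathfrak g_{-s}$. We decompose

$$
A=\omega J+A_\perp,\qquad A_\perp=e^+P_++e^-P_-+\psi_++\psi_-+a ,\tag{2.6}
$$

with $\psi_\pm\in\mathfrak g_{\pm1/2}$ and $a\in\mathfrak r$. Invariance of the form gives $\langle J,[A,A]\rangle=\langle[J,A]\wedge A\rangle$, and therefore

$$
\langle J,F\rangle=d\omega+\Omega,\qquad \Omega\equiv e^+\wedge e^-+\tfrac12\langle\psi_+\wedge\psi_-\rangle .\tag{2.7}
$$

JT (super)gravity is the BF theory $S_{JT}[X,A]=\int\langle X,F\rangle$ [16], with zweibein $e^\pm$, spin connection ω, gravitini $\psi_\pm$ and dilaton $\langle J,X\rangle$. We take $g=2e^+e^-$ and $e^+\wedge e^-=\sqrt{-g}\,d^2\sigma\neq0$. In the bosonic case the torsion equations $de^\pm\pm\omega\wedge e^\pm=0$ give $d\omega=\frac12R\,e^+\wedge e^-$, and $S_{JT}$ becomes the first term of (1.1).

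## 3 sAdS₂ × ℝ⁺ geometry of the OSp(1|2) dual

### 3.1 Separating the half-line

Let $\mathfrak g=\mathfrak{osp}(1|2)$ and λ > 0. The radial coordinate of [5] is the length $r$ of the bosonic part of $X$, which is not invariant under supersymmetry. On the same region $r^2>0$ we use instead $\rho^2=\langle X,X\rangle$, and write

$$
X=\rho\,kJk^{-1},\qquad [k]\in \mathrm{sAdS}_2=\mathrm{OSp}(1|2)/\mathrm{SO}(1,1).\tag{3.1}
$$

Expanding $k^{-1}dk=\sum_s\kappa_s$, with $\kappa_s\in\mathfrak g_s$, we have

$$
k^{-1}\,dX\,k=d\rho\,J-\rho\sum_s s\,\kappa_s .\tag{3.2}
$$

The map (3.1) is bijective on bodies, because SL(2,ℝ) acts transitively on the one-sheeted hyperboloid. Its differential is invertible by (3.2). It is therefore a diffeomorphism of supermanifolds.

In the frame (3.2), $\mathrm{ad}_X$ acts on $\mathfrak g_s$ as multiplication by $s\rho$. Define the invariant tensors $\gamma_s=2\langle\kappa_s,\kappa_{-s}\rangle$ and $\Omega_s=s\langle\kappa_s\wedge\kappa_{-s}\rangle$ on sAdS₂. Then (2.4) becomes

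$$
ds^2=\frac{d\rho^2}{\lambda}+\lambda\big(f_1\gamma_1+f_{1/2}\gamma_{1/2}\big),\qquad B=-\rho\big(f_1\Omega_1+f_{1/2}\Omega_{1/2}\big),\tag{3.3}
$$

with

$$
f_1=\frac{\rho^2}{\rho^2-\lambda^2},\qquad f_{1/2}=\frac{\rho^2}{\rho^2-4\lambda^2}.\tag{3.4}
$$

Up to normalisation, $\gamma_1$ is the Green–Schwarz metric of [9]. Both spinorial coordinates now belong to sAdS₂. The transverse space is an ordinary half-line, the two warp factors depend on ρ alone, and each term of (3.3) is separately supersymmetric.

### 3.2 The singularity at ρ = 2λ

The metric (3.3) has the form $d\ell^2+g_\ell$, with $\ell=\rho/\sqrt\lambda$, so the curve $X=\rho J$ is a geodesic with arc length ℓ. The shape operator $K=\frac12g_\ell^{-1}\partial_\ell g_\ell$ has eigenvalues $\partial_\ell\log\alpha_s$, where $\alpha_s=|f_s|^{1/2}$. There are two even directions with $s=1$ and two odd ones with $s=\frac12$. The radial component of the Ricci supertensor is then

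$$
R_{\ell\ell}=-\mathrm{str}\,(\partial_\ell K+K^2)=-2\lambda\Big(\frac{\partial_\rho^2\alpha_1}{\alpha_1}-\frac{\partial_\rho^2\alpha_{1/2}}{\alpha_{1/2}}\Big)\;\sim\;\frac{3\lambda}{2(\rho-2\lambda)^2}\qquad(\rho\to2\lambda).\tag{3.5}
$$

This quantity is independent of coordinates, and it diverges at finite distance along a geodesic. No change of coordinates can therefore make the supermetric regular at ρ = 2λ. The body of the metric is regular there, as observed in [5].

## 4 JT (super)gravity at finite coupling

### 4.1 Restoring local Lorentz invariance

We return to a general superconformal algebra. Under a local boost $k=e^{\zeta J}$, ω shifts by $d\zeta$ and $A_\perp$ transforms covariantly. The only term of (2.2) that is not invariant is thus $\omega\wedge\star\omega$. We introduce a one-form $b$ and a scalar φ, and consider

$$
\int\Big[\langle X,F\rangle-\frac\lambda2\langle A_\perp\wedge\star A_\perp\rangle-\frac\lambda2\,b\wedge\star b+\lambda\,d\varphi\wedge(\omega-b)\Big].\tag{4.1}
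$$

This action is invariant under local boosts. The φ equation sets $b=\omega+d\zeta$, and boosting ζ away returns (2.2).

Alternatively, the $b$ equation sets $b=\star d\varphi$, and the last two terms become $-\frac\lambda2d\varphi\wedge\star d\varphi-\lambda\varphi\,d\omega$. By (2.7),

$$
-\lambda\varphi\,d\omega=-\lambda\varphi\langle J,F\rangle+\lambda\varphi\,\Omega .
$$

The first term is absorbed by defining $Y=X-\lambda\varphi J$. For any $h$ we obtain

$$
S=S_{JT}[Y,A]-\frac\lambda2\int\Big(\langle A_\perp\wedge\star A_\perp\rangle+d\varphi\wedge\star d\varphi\Big)+\lambda\int\varphi\,\Omega .\tag{4.2}
$$

The equivalence can be checked on solutions. In terms of $X$, the field equations of (4.2) are

$$
F=0,\qquad DX=\lambda(\star A_\perp+d\varphi\,J),\qquad d(\star d\varphi-\omega)=0 .\tag{4.3}
$$

By the last equation, a local boost sets $\omega=\star d\varphi$, and this boost is unique up to a constant. The first two equations then reduce to (2.3).

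Conversely, (2.3) implies $\lambda D\star A=[F,X]=0$. Since $[A,\star A]=0$, it follows that $d\star\omega=0$. Hence $\star\omega=d\varphi$ for a function φ, unique up to a constant, and (4.3) holds.

We now vary $h$, as in string theory. The identity $(\star\omega)^2=\omega^2-|\omega|_h^2\,h$ shows that the Virasoro constraints of (2.2) and (4.2) coincide. They state that

$$
M_{\mu\nu}\equiv\langle A_{\perp\mu},A_{\perp\nu}\rangle+\partial_\mu\varphi\,\partial_\nu\varphi
$$

is proportional to $h_{\mu\nu}$. As in the usual passage from the Polyakov to the Nambu–Goto action, we work on the branch $h^{\mu\nu}M_{\mu\nu}>0$. There the conformal class of $h$ is an auxiliary field, and eliminating it gives

$$
S=S_{JT}[Y,A]+\lambda S_m[A,\varphi],\qquad S_m=-\int d^2\sigma\sqrt{-\det M}+\int\varphi\,\Omega .\tag{4.4}
$$

We have thus shown the following.

*For every λ ≠ 0 and on this branch, the solutions of the dual string (2.2), modulo constant boosts, are in one-to-one correspondence with the solutions of (4.4), modulo local boosts and the constant shift $(\varphi,Y)\to(\varphi+c,\,Y-\lambda cJ)$.*

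The matter action contains neither $Y$ nor ω, so the coupling is minimal. Setting λ = 0 in (4.4) gives the result of [5].

### 4.2 The SL(2,ℝ) model

Here $M=g+d\varphi^2$ and $\Omega=\sqrt{-g}\,d^2\sigma$. The spin connection and the torsion multipliers are eliminated as in pure JT gravity, and (4.4) becomes (1.1) with $\Phi=\langle J,Y\rangle$. Setting $w=\sqrt{1+(\nabla\varphi)^2}$, the field equations are

$$
\begin{gathered}
R=-2,\qquad \nabla_\mu\big(w^{-1}\nabla^\mu\varphi\big)=-1,\\
g_{\mu\nu}(\Box-1)\Phi-\nabla_\mu\nabla_\nu\Phi=\lambda\big[w^{-1}\partial_\mu\varphi\,\partial_\nu\varphi-(w-\varphi)g_{\mu\nu}\big].
\end{gathered}\tag{4.5}
$$

The metric is exactly AdS₂ at every coupling. For example, substitution verifies the black hole solution

$$
ds^2=dz^2-\sinh^2\! z\,dt^2,\qquad \varphi=-2\cosh\tfrac z2,\qquad \Phi=\Phi_0\cosh z+4\lambda\cosh\tfrac z2 .\tag{4.6}
$$

Its scalar hair is regular at the horizon $z=0$, and for λ = 0 its metric and dilaton are those of the JT black hole.

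The scalar cannot be removed. Its equation is a quasilinear wave equation on AdS₂, whose local analytic solutions depend on two arbitrary functions of one variable. Only the three-dimensional isometry group identifies these solutions with one another. Each of them has a conserved stress tensor, which is the integrability condition of the linear equation for Φ. The theory therefore has one local degree of freedom. Poisson sigma models with finite-dimensional target have none [17], so none of them describes the dual string at λ ≠ 0.

### 4.3 The supersymmetric models

For OSp(1|2), the matter action in (4.4) is

$$
S_m=-\int d^2\sigma\sqrt{-\det\big(g_{\mu\nu}+2\langle\psi_{+(\mu},\psi_{-\nu)}\rangle+\partial_\mu\varphi\,\partial_\nu\varphi\big)}+\int\varphi\Big(e^+\wedge e^-+\tfrac12\langle\psi_+\wedge\psi_-\rangle\Big).\tag{4.7}
$$

The gravitino bilinears are those of a spontaneously broken supergravity in unitary gauge. To leave this gauge, introduce a field ϑ valued in $\mathfrak m=\mathfrak g_{1/2}\oplus\mathfrak g_{-1/2}\oplus\mathfrak r$, set $v=e^\vartheta$, and write

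$$
S=S_{JT}[Y,A]+\lambda S_m[A^v,\varphi].\tag{4.8}
$$

Since $S_{JT}$ is gauge invariant, (4.8) is just (4.4) in the variables $(v^{-1}Yv,A^v)$. For OSp(1|2), ϑ is a single two-component Goldstino. In the extended cases it also contains Goldstone scalars for the R-symmetry.

Appendix B proves that, at every λ, (4.8) is invariant off shell under all the gauge transformations $\delta A=D\epsilon$ of JT supergravity, including local supersymmetry.

### 4.4 Pure JT (super)gravity from the sAdS₂ string

Consider now the Green–Schwarz string on $G/G_0$, where $G_0$ has Lie algebra $\mathfrak g_0$. Its Lagrangian is

$$
-\tfrac\lambda2\big(2e^+\wedge\star e^-+\langle\psi_+\wedge\psi_-\rangle\big),
$$

evaluated on $\mathtt g^{-1}d\mathtt g$ [9, 10]. The opposite sign of the Wess–Zumino term corresponds to the opposite orientation of Σ. Gauging G and setting $\mathtt g=1$ gives the first order dual action

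$$
\tilde S_{GS}=\int\langle X,F\rangle-\frac\lambda2\int\big(2e^+\wedge\star e^-+\langle\psi_+\wedge\psi_-\rangle\big).\tag{4.9}
$$

On the branch $h^{\mu\nu}g_{\mu\nu}>0$, the Virasoro constraints make $h$ conformal to $g$. Then $2e^+\wedge\star e^-=2\sqrt{-g}\,d^2\sigma=2e^+\wedge e^-$, and the λ-dependent term of (4.9) is exactly $-\lambda\int\Omega$. Using (2.7),

$$
\tilde S_{GS}=S_{JT}[X-\lambda J,A]+\lambda\int d\omega .\tag{4.10}
$$

*At any tension, and for every superconformal algebra of section 2.2, the dual string is pure JT (super)gravity plus an Euler term.* The cancellation uses the relative coefficient in (4.9), which is the one required by κ-symmetry.

## 5 Non-linear dilaton potentials

We now allow larger groups, and use the gauge freedom of (2.1) to constrain $X$ instead of $\mathtt g$.

### 5.1 Reduction to a slice

Let $\mathfrak g$ be graded by the real eigenvalues of $\mathrm{ad}_H$, for some even $H$. Let $X_*$ be an even element of degree −1, with centraliser $\mathfrak z$. Let $\mathfrak s$ be a graded subspace with non-negative degrees such that

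$$
\mathfrak g=\mathfrak z\oplus\mathfrak s^\perp .\tag{5.1}
$$

The slice $\mathcal S=X_*+\mathfrak s$ is preserved by the scaling $X\mapsto X_t=t\,\mathrm{Ad}_{t^H}X$, and $X_t\to X_*$ as $t\to0^+$.

We first show that the bilinear form

$$
\beta_{X,\lambda}(U,U')=\langle X,[U,U']\rangle+\lambda\langle U,U'\rangle,\qquad U,U'\in\mathfrak s^\perp,\tag{5.2}
$$

is non-degenerate for every $X\in\mathcal S$ and every λ. On $\mathfrak g$, the form $\langle X_*,[\cdot,\cdot]\rangle$ has kernel $\mathfrak z$. By (5.1), β is then non-degenerate at $(X_*,0)$, and hence near that point. Moreover,

$$
\beta_{X_t,\,t\lambda}\big(\mathrm{Ad}_{t^H}U,\mathrm{Ad}_{t^H}U'\big)=t\,\beta_{X,\lambda}(U,U').
$$

Taking $t$ small proves the claim. For a superalgebra only the body of $X$ matters in this argument.

Two consequences follow. First, choose a basis $T^\alpha$ of $\mathfrak s^\perp$, so that $\mathcal S$ is defined by $\mathcal C^\alpha\equiv\langle T^\alpha,X-X_*\rangle=0$. A gauge transformation with parameter $\epsilon\in\mathfrak s^\perp$ changes $\mathcal C^\alpha$ by $\beta_{X,0}(\epsilon,T^\alpha)$, which is an invertible algebraic shift. The gauge $X\in\mathcal S$ can therefore be imposed in the action without losing any equation. It is attainable locally on Σ whenever $X$ lies in the open set $\mathrm{Ad}_G\,\mathcal S$.

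Second, choose a basis $T^I$ of $\mathfrak z$, and write $A=A_IT^I+A'$ with $A'\in\mathfrak s^\perp$. The functions $Z^I=\langle T^I,X\rangle$ are coordinates on $\mathcal S$. They vanish at $X_*$, because $X_*=[X_*,H]$. In this gauge

$$
\int\langle X,F\rangle=\int A_I\wedge dZ^I+\tfrac12\langle X,[A,A]\rangle ,
$$

so $A'$ appears without derivatives. With $\star d\sigma^\pm=\pm d\sigma^\pm$, the part of (2.1) quadratic in $A'$ is $\beta_{X,\lambda}(A'_+,A'_-)\,d\sigma^+\wedge d\sigma^-$. Hence $A'$ can be eliminated at every point of $\mathcal S$ and for every λ, with the result

$$
S_\lambda=\int\Big(A_I\wedge dZ^I+\tfrac12\{Z^I,Z^J\}A_I\wedge A_J\Big)+\lambda S'_m .\tag{5.3}
$$

Here $S_m'$ is local, is regular at λ = 0, and contains all dependence on $\mathtt g$ and $h$. The first term of (5.3) is thus the λ → 0 limit of the dual action. Its bracket is the Schur complement produced by the elimination,

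$$
\{f,f'\}=\{f,f'\}_0-\{f,\mathcal C^\alpha\}_0\,\big(\{\mathcal C,\mathcal C\}_0^{-1}\big)_{\alpha\beta}\,\{\mathcal C^\beta,f'\}_0 ,\tag{5.4}
$$

where $\{\langle T,X\rangle,\langle T',X\rangle\}_0=\langle X,[T,T']\rangle$ and graded signs are understood. This is a Dirac bracket, so it satisfies the Jacobi identity. We need three further properties.

1. If $\{f,\mathcal C^\alpha\}_0=0$ on $\mathcal S$, the brackets of $f$ receive no correction. This applies to invariant polynomials, which remain Casimirs. It also applies to $\langle T,X\rangle$ when $T\in\mathfrak z$ and $[T,\mathfrak s]\subset\mathfrak s$.
2. Since $\{Z^I,\mathcal C^\alpha\}_0$ vanishes at $X_*$, the correction is at least quadratic in $Z$. The linear part of (5.4) is the Lie bracket of $\mathfrak z$.
3. Under the scaling, $\langle T,X\rangle$ has weight $1-\deg T$. The constraints are homogeneous, so both brackets lower the total weight by one.

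### 5.2 Polynomial potentials from SL(N,ℝ)

It is convenient to begin with $\mathfrak{gl}(N,\mathbb R)$ and the trace form. Let $N=n+1\ge2$, and take a basis $v_0,v_1,\dots,v_n$ with matrix units $E_{ij}$. The slice is

$$
X=X_*+\sum_{j=1}^nq_jE_{nj}+xE_{n0}+yE_{01}+\Phi E_{00},\qquad X_*=\sum_{i=1}^{n-1}E_{i,i+1}.\tag{5.5}
$$

With $H=E_{00}+\sum_{i=1}^n iE_{ii}$, the element $X_*$ has degree −1 and the other terms have non-negative degree.

To check (5.1), note that a matrix $U$ commuting with $X_*$ is freely specified by $Uv_n\in\mathbb R^N$ and $Uv_0\in\ker X_*=\mathrm{span}(v_0,v_1)$. Thus $\dim\mathfrak z=n+3=\dim\mathfrak s$. The condition $U\in\mathfrak s^\perp$ reads $Uv_n=0$ and $U_{00}=U_{10}=0$. Hence $\mathfrak z\cap\mathfrak s^\perp=0$, and (5.1) holds.

The $n\times n$ block $C$ of (5.5) is a companion matrix. Its characteristic polynomial is $q(z)=z^n-\sum_jq_jz^{j-1}$, and it satisfies

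$$
(z-C)(1,z,\dots,z^{n-1})^T=q(z)\,v_n .
$$

Therefore $[(z-C)^{-1}]_{1n}=1/q(z)$, and the block determinant formula gives

$$
p(z)\equiv\det(z-X)=(z-\Phi)\,q(z)-xy .\tag{5.6}
$$

Write $p(z)=W(z)+c_0$, with $W(z)=z^N+\sum_{k=1}^nc_kz^k$. From (5.6),

$$
q(z)=\frac{W(z)-W(\Phi)}{z-\Phi},\qquad c_0=-xy-W(\Phi).\tag{5.7}
$$

The first relation shows that $(\Phi,x,y,c_1,\dots,c_n)$ are global coordinates on $\mathcal S$.

This gauge covers a dense open set of $\mathfrak g$. Indeed, every monic $p$ of degree $N$ is realised with $y=1$, and $v_n$ is then a cyclic vector. Matrices with a cyclic vector are conjugate whenever their characteristic polynomials agree. In particular, the slice meets the orbit of every matrix with distinct eigenvalues.

By property 1, the $c_k$ are Casimirs. The same property applied to $T=E_{00}$ gives the brackets of Φ. Finally, (5.7) gives $0=\{c_0,y\}=-y\big(\{x,y\}-W'(\Phi)\big)$. The complete algebra is therefore

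$$
\{\Phi,x\}=x,\qquad\{\Phi,y\}=-y,\qquad\{x,y\}=W'(\Phi),\tag{5.8}
$$

in agreement with the determinantal formula of [13].

Let $(\omega,e^+,e^-,a^k)$ be the components of $A_I$ in the coordinates $(\Phi,x,y,c_k)$. After rescaling $e^+\to\mu e^+$ and $x\to x/\mu$ by any constant μ ≠ 0, the first term of (5.3) reads

$$
\int\Big[\Phi\,d\omega+x\,(de^++\omega\wedge e^+)+y\,(de^--\omega\wedge e^-)+\mu W'(\Phi)\,e^+\wedge e^-+c_k\,da^k\Big].
$$

For an invertible zweibein we can eliminate $x$, $y$ and ω, and obtain

$$
S=\frac12\int d^2\sigma\sqrt{-g}\,\big[\Phi R+V(\Phi)\big]+\int c_k\,da^k,\qquad V=2\mu\Big(N\Phi^{n}+\sum_{k=1}^nk\,c_k\Phi^{k-1}\Big).\tag{5.9}
$$

The $a^k$ equations make the $c_k$ constant. The $c_k$ equations determine $a^k$ up to gauge transformations, and impose no condition on $(g,\Phi)$. Each sector of fixed $c_k$ is thus a pure dilaton gravity.

The trace parts of the fields decouple in (2.1). Removing them gives the SL(N,ℝ) model and sets $c_n=0$. Any polynomial of degree $n$ takes this form after a constant shift of Φ, which only adds an Euler term. We conclude the following.

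*Dilaton gravity with any real polynomial potential of degree $N-1\ge1$ is a fixed-charge sector of the λ → 0 limit of the NATD of the PCM on SL(N,ℝ).*

The case $N=2$, $\mu=\frac12$ is the bosonic result of [5]. A kinetic term for the dilaton is generated, as usual, by a Φ-dependent Weyl rescaling [18].

The dual coordinates have a direct gravitational meaning. The ω equation is $d\Phi=ye^--xe^+$. Together with (5.7) and the rescaling of $x$, it gives $(\nabla\Phi)^2=2\mu\,p(\Phi)$. The standard static solutions [18] are therefore

$$
ds^2=-f\,dt^2+\frac{d\Phi^2}{f},\qquad f=2\mu\,p(\Phi).\tag{5.10}
$$

Their horizons are the real eigenvalues of $X$, and repeated eigenvalues give extremal horizons.

Different dilaton gravities can also be related by diffeomorphisms between parts of their Poisson targets [19]. The present reduction is not of that kind. At fixed $c_k$, the bracket (5.8) vanishes at up to $N-1$ points, the constant dilaton vacua, while the JT bracket vanishes at only one. Our reduction is regular at all of them.

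### 5.3 Dilaton supergravity from OSp(1|4)

The odd part of $\mathfrak{osp}(1|4)$ is $\mathbb R^4$, and the anticommutator is an isomorphism from its symmetric square onto $\mathfrak{sp}(4,\mathbb R)$. In $2\times2$ blocks, with Pauli matrices $\sigma_i$, we take the symplectic form $\left(\begin{smallmatrix}0&\sigma_1\\-\sigma_1&0\end{smallmatrix}\right)$ and set

$$
X_*=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad H=\frac12\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad T=\frac12\begin{pmatrix}\sigma_3&0\\0&\sigma_3\end{pmatrix}.\tag{5.11}
$$

Let $\mathfrak s$ be the centraliser of the transpose $X_*^T$. The elements $X_*$, $H$ and $X_*^T$ span an $\mathfrak{sl}(2)$ subalgebra. Its representation theory shows that $\mathfrak s$ has non-negative degrees and that $\mathfrak s^\perp=[X_*^T,\mathfrak g]$ is complementary to $\mathfrak z$. Section 5.1 therefore applies.

The algebra $\mathfrak z$ is spanned by $T$, two odd elements $Q_\pm$ of $T$-charge $\pm\frac12$, and their three anticommutators. The corresponding coordinates are as follows.

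| Coordinate | Φ | $\chi_\pm$ | $x$ | $y$ | τ |
|---|---|---|---|---|---|
| Weight | 1 | 3/2 | 2 | 2 | 2 |
| Charge | 0 | ±1/2 | 1 | −1 | 0 |

By property 1, the bracket with Φ measures the charge. The Casimir $\langle X,X\rangle$ has weight 2 and charge 0. Its linear part $2\langle X_*,X\rangle$ is a non-zero multiple of τ, so a multiple $c$ of this Casimir can replace τ as a coordinate.

The only non-linear monomial of weight 2 is $\Phi^2$. With suitable normalisations of $x$, $y$ and $c$, properties 2 and 3 then give

$$
\{\chi_+,\chi_+\}=x,\qquad\{\chi_-,\chi_-\}=-y,\qquad\{\chi_+,\chi_-\}=u(\Phi)\equiv c+\nu\Phi^2 ,\tag{5.12}
$$

for some constant ν. The Jacobi identity $\{\{\chi,\chi\},f\}=2\{\chi,\{\chi,f\}\}$ fixes the remaining brackets:

$$
\begin{gathered}
\{x,\chi_+\}=\{y,\chi_-\}=0,\qquad\{x,\chi_-\}=-u'\chi_+,\qquad\{y,\chi_+\}=-u'\chi_-,\\
\{x,y\}=2uu'-u''\chi_+\chi_- .
\end{gathered}\tag{5.13}
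$$

It remains to show that ν ≠ 0. On the body of the slice, (5.4) reduces to the Dirac bracket of $\mathfrak{sp}(4,\mathbb R)$, and

$$
X=\begin{pmatrix}\phi\sigma_3&1\\ m&\phi\sigma_3\end{pmatrix},\qquad m=\begin{pmatrix}\tau'&x'\\y'&\tau'\end{pmatrix}.
$$

Here φ is a non-zero multiple of Φ, unrelated to the scalar of section 4, and $x'y'$ is a non-zero multiple of $xy$. Two Casimirs of this bosonic bracket are

$$
c'=\tfrac14\mathrm{tr}X^2=\phi^2+\tau',\qquad \det X=(2\phi^2-c')^2-x'y' .
$$

Since $\{\Phi,y\}=-y$, the condition $\{\det X,y\}=0$ prevents $\{x,y\}$ from vanishing identically. By (5.13), ν ≠ 0.

Equations (5.12) and (5.13) are the graded Poisson algebra of $\mathcal N=1$ dilaton supergravity with prepotential $u$ and dilatino $\chi_\pm$ [20]. The bosonic potential is $V=4uu'$, and JT supergravity corresponds to $u=\Phi/\sqrt2$. As before, $c$ is a constant of motion. Rescaling $\chi_+$ and $x$ rescales $u$, and Φ can be shifted. Hence:

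*$\mathcal N=1$ dilaton supergravity with any quadratic prepotential is a fixed-charge sector of the λ → 0 limit of the super NATD of the PCM on OSp(1|4).*

## 6 Discussion

The relation between NATD and two-dimensional gravity found in [5] needs neither a small coupling nor a linear potential. For the PCM on a superconformal group, λ is the tension of a Born–Infeld matter sector minimally coupled to JT (super)gravity. For the sAdS₂ string it is the coefficient of the Euler term. Larger groups produce non-linear potentials. In those models (5.3) also holds at finite λ, although we have not brought the matter term to a minimally coupled form.

Three questions remain open. First, we have not treated boundaries, holonomies or the path integral measure. These would be needed to derive the correction that (1.1) induces in the Schwarzian theory. Second, our non-linear supersymmetric result stops at quadratic prepotentials, and we do not know a family of supergroups that gives all degrees. Third, the hyperbolic potentials associated with quantum groups [21] are not polynomial, and it is natural to look for them in Poisson–Lie T-duality.

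## A Dictionary with the conventions of [5]

Our bilinear form is −2 times that of [5], and $J=L_2$. The first order action of [5] is one half of (2.2), after the change of signature convention $\star\to-\star$. Its line element is one quarter of (2.4) at λ = 1. In the coordinates of its eq. (2.12),

$$
\rho^2=r^2+q,\qquad q=-4i\theta^1\theta^2 .
$$

As a check of (3.3), take $X=rJ+\Theta$ with Θ odd and fixed, so that $q=\langle\Theta,\Theta\rangle$. To first order in Θ we have $k=e^\xi$, with $\Theta=r[\xi,J]$. Varying $r$ gives

$$
d\rho^2=(1-q/r^2)\,dr^2,\qquad \gamma_{1/2}=-4q\,dr^2/r^4,\qquad\gamma_1=0 .
$$

At λ = 1, (3.3) then yields

$$
\tfrac14ds^2=\tfrac14\Big(1+\frac{4i\theta^1\theta^2}{r^2-4}\Big)dr^2,
$$

which is the radial component of eq. (2.12) of [5].

## B Local supersymmetry at finite coupling

Let $\hat A=A^v$, with curvature $\hat F=v^{-1}Fv$ and covariant derivative $\hat D$. Under $\delta A=D\epsilon$ and an arbitrary $\delta\vartheta$,

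$$
\delta\hat A=\hat D\eta,\qquad \eta=v^{-1}\epsilon v+v^{-1}\delta v .
$$

We choose $\delta\vartheta$, a vector field ξ and a function ζ so that

$$
\eta=\iota_\xi\hat A+\zeta J .\tag{B.1}
$$

At ϑ = 0 this linear system has a unique solution. Its $P_\pm$ components fix ξ, because the zweibein is invertible. Its $J$ component then fixes ζ, and its $\mathfrak m$ components fix $\delta\vartheta$. Unique solvability persists when the body of ϑ is small. For OSp(1|2) this is no restriction, since ϑ is nilpotent.

Cartan's formula now gives

$$
\delta\hat A=\mathcal L_\xi\hat A+\hat D(\zeta J)-\iota_\xi\hat F .
$$

Set $\delta\varphi=\mathcal L_\xi\varphi$. The first two terms are then a diffeomorphism and a local boost, which leave $S_m$ invariant. Define the one-form $\mathcal T$ by $\delta S_m=\int\langle\delta\hat A\wedge\mathcal T\rangle$ at fixed φ. The three-form $\langle\hat F\wedge\mathcal T\rangle$ vanishes on Σ, so the remaining variation is

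$$
\delta S_m=-\int\langle\iota_\xi\hat F\wedge\mathcal T\rangle=\int\langle\hat F,\iota_\xi\mathcal T\rangle .
$$

In (4.8) it is cancelled by the variation of $S_{JT}$ if

$$
\delta Y=[Y,\epsilon]-\lambda\,v\,(\iota_\xi\mathcal T)\,v^{-1}.\tag{B.2}
$$

No field equation has been used. The zweibein, spin connection and gravitini transform exactly as in pure JT supergravity.

## References

[1] X. de la Ossa and F. Quevedo, Nucl. Phys. B 403 (1993) 377.

[2] E. Álvarez, L. Álvarez-Gaumé, J. L. F. Barbón and Y. Lozano, Nucl. Phys. B 415 (1994) 71.

[3] A. Ramirez, *AdS₂ geometries and non-Abelian T-duality in non-compact spaces*, JHEP 10 (2021) 020.

[4] D. Bielli, S. Penati, D. Sorokin and M. Wolf, *Super non-Abelian T-duality*, arXiv:2112.12168.

[5] D. Bielli, S. Penati and A. Ramirez, *JT gravity from non-Abelian T-duality*, arXiv:2404.10041.

[6] C. Teitelboim, Phys. Lett. B 126 (1983) 41; R. Jackiw, Nucl. Phys. B 252 (1985) 343.

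[7] T. H. Buscher, Phys. Lett. B 201 (1988) 466; M. Roček and E. Verlinde, Nucl. Phys. B 373 (1992) 630.

[8] H. Lee, *Extensions of Calabi's correspondence between minimal surfaces and maximal surfaces*, arXiv:1103.5180; H. Lee and J. M. Manzano, arXiv:1301.7241.

[9] H. Verlinde, *Superstrings on AdS₂ and superconformal matrix quantum mechanics*, hep-th/0403024.

[10] D. Bielli, *On super non-Abelian T-duality of symmetric and semi-symmetric coset sigma models*, arXiv:2209.07336.

[11] M. Cavaglià, *Geometrodynamical formulation of two-dimensional dilaton gravity*, Phys. Rev. D 59 (1999) 084011.

[12] V. I. Arnold, *On matrices depending on parameters*, Russ. Math. Surveys 26 (1971) 29; E. Brieskorn, *Singular elements of semi-simple algebraic groups*, Proc. ICM Nice (1970); P. Slodowy, *Simple singularities and simple algebraic groups*, Lecture Notes in Math. 815 (1980).

[13] P. A. Damianou, H. Sabourin and P. Vanhaecke, *Transverse Poisson structures to adjoint orbits in semi-simple Lie algebras*, math/0605660.

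[14] W. L. Gan and V. Ginzburg, *Quantization of Slodowy slices*, Int. Math. Res. Not. (2002) 243.

[15] K. B. Alkalaev, J. Phys. A 47 (2014) 365401; H. A. González, D. Grumiller and J. Salzer, arXiv:1802.01562.

[16] T. Fukuyama and K. Kamimura, Phys. Lett. B 160 (1985) 259; K. Isler and C. Trugenberger, Phys. Rev. Lett. 63 (1989) 834; A. H. Chamseddine and D. Wyler, Phys. Lett. B 228 (1989) 75; D. Montano, K. Aoki and J. Sonnenschein, Phys. Lett. B 247 (1990) 64.

[17] N. Ikeda, Annals Phys. 235 (1994) 435; P. Schaller and T. Strobl, Mod. Phys. Lett. A 9 (1994) 3129.

[18] D. Grumiller, W. Kummer and D. V. Vassilevich, *Dilaton gravity in two dimensions*, Phys. Rept. 369 (2002) 327.

[19] F. Ecker, D. Grumiller, C. Valcárcel and D. Vassilevich, *Equivalences between 2D dilaton gravities, their asymptotic symmetries, and their holographic duals*, arXiv:2304.08523.

[20] N. Ikeda, Int. J. Mod. Phys. A 9 (1994) 1137; J. M. Izquierdo, Phys. Rev. D 59 (1999) 084017; M. Ertl, W. Kummer and T. Strobl, JHEP 01 (2001) 042.

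[21] Y. Fan and T. G. Mertens, *From quantum groups to Liouville and dilaton quantum gravity*, arXiv:2109.07770.
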